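\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title{The conjugacy problem for minimax groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
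We prove that the conjugacy problem is solvable in every finitely presented,
virtually solvable minimax group, by one algorithm that takes the presentation
as part of its input. If the group is only finitely generated, its conjugacy
problem has the same Turing degree as its word problem. The proofs pass to a
virtually torsion-free cover, where conjugacy becomes an orbit problem, and we
solve the orbit problem for all finitely generated, virtually solvable groups
of rational matrices. Double cosets and twisted conjugacy are treated as well.
An example shows that the minimax hypothesis cannot be weakened to finiteness
of the Hirsch length.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is a \emph{virtually solvable minimax group} if it has a finite
subnormal series in which every factor is finite, infinite cyclic, or
isomorphic to $\Z[1/p]/\Z$ for some prime $p$. Our subject is Dehn's conjugacy
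problem for these groups. Following P.~Kropholler and K.~Lorensen \cite{KL}, we
write $\MM$ for this class, $\MM_1$ for the subclass of virtually torsion-free
groups, and $\MM_\infty$ for the remaining ones.

For a finitely generated, virtually solvable group, membership in $\MM$ is
equivalent to having finite Pr\"ufer rank. It is also equivalent to having no
section $(\Z/p)\wr\Z$ \cite{Kr}. The class includes the polycyclic groups and
all finitely generated, virtually solvable subgroups of $\GL_n(\Q)$. A general
reference is the book of J.~C.~Lennox and D.~J.~S.~Robinson \cite{LR}, whose
ninth chapter surveys algorithms for solvable groups.

The word problem for these groups is well understood. O.~Kharlampovich
\cite{Kh} constructed a finitely presented solvable group with unsolvable word
problem, but F.~B.~Cannonito and Robinson \cite{CR} showed that there is no
such group of finite rank.

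Less is known about the conjugacy problem. It is solvable in polycyclic groups,
by V.~Remeslennikov \cite{Re} and E.~Formanek \cite{Fo}; in finitely generated
metabelian groups, by G.~Noskov \cite{No}; and in $S$-arithmetic groups, by
F.~Grunewald and D.~Segal \cite{GS}. None of these methods applies to all of
$\MM$. The first detects conjugacy in finite quotients, whereas
$\MM_\infty$-groups are never residually finite. The second requires derived
length two. The third requires linearity, which fails for finitely generated
$\MM_\infty$-groups, and it does not cover all of $\MM_1$ either. To our
knowledge, the following two questions have remained open, even for
$\MM_1$-groups.

\begin{question}\label{q1}
Is the conjugacy problem solvable in every finitely presented $\MM$-group?
\end{question}

\begin{question}\label{q2}
If a finitely generated $\MM$-group has solvable word problem, must it have
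solvable conjugacy problem?
\end{question}

We show that both answers are positive.

\subsection{Covers of $\MM$-groups}

Our starting point is the covering theorem of Kropholler and Lorensen. We state
it in combination with the fact that $\MM_1$-groups are linear over $\Q$ (see
\cite[Chapter 5]{LR}).

\begin{theorem}[{\cite[Theorem 1.5]{KL}}]\label{cover}
Let $G$ be an $\MM$-group generated by $s_1,\dots,s_m$. For some $n$, there are
matrices $\gamma_1,\dots,\gamma_m\in\GL_n(\Q)$ that generate a virtually
solvable group $\Gamma$, and an epimorphism $\phi:\Gamma\to G$ with
$\phi(\gamma_i)=s_i$ for all $i$.
\end{theorem}

To obtain this form, take any finitely generated $\MM_1$-group mapping onto
$G$, and pass to the subgroup generated by lifts of the $s_i$.

We also use the idea behind the proof in \cite{KL}. A nilpotent minimax group
embeds densely, modulo torsion prime to $p$, in a locally compact group that is
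an extension of a radicable group by a compact one. In \cite{KL} this serves to
remove torsion. Here it serves to describe an infinitely generated matrix group
by finitely many $p$-adic numbers.

\subsection{Conjugacy in $\MM$-groups}

Two tuples $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$ in a group $G$ are
\emph{conjugate} if there is a $g\in G$ with $gx_ig^{-1}=y_i$ for all $i$. The
case $k=1$ of our first theorem answers Question \ref{q1}.

\begin{theorem}\label{main1}
There is an algorithm that, given a finite presentation of an $\MM$-group $G$
and two $k$-tuples of words in its generators, decides whether the tuples are
conjugate in $G$.
\end{theorem}

Most finitely generated $\MM$-groups have no finite presentation, and their
word problems realize every Turing degree (Example \ref{ex1}). The next theorem
applies to all of them and answers Question \ref{q2}.

\begin{theorem}\label{main2}
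Let $G$ be a finitely generated $\MM$-group and $k\ge1$. The conjugacy problem
for $k$-tuples in $G$ is Turing equivalent to the word problem for $G$.
\end{theorem}

This fails for a central extension of $(\Z/p)\wr\Z$, a group of Hirsch length
one (Example \ref{ex2}). Thus Theorem \ref{main2} does not extend to solvable
groups of finite Hirsch length.

\subsection{Orbits of solvable matrix groups}

The \emph{orbit problem} for a group $P\le\GL_n(\Q)$ is to decide, given
$v,w\in\Q^n$, whether $w\in Pv$. We deduce the two theorems above from the
following two.

\begin{theorem}\label{orbit1}
There is an algorithm that, given finitely many matrices generating a virtually
solvable group $P\le\GL_n(\Q)$ and vectors $v,w\in\Q^n$, decides whether
$w\in Pv$.
\end{theorem}

\begin{theorem}\label{orbit2}
Let $\Gamma\le\GL_n(\Q)$ be finitely generated and virtually solvable, and let
$P$ be any subgroup of $\Gamma$. The orbit problem for $P$ is Turing reducible
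to the membership problem for $P$ in $\Gamma$.
\end{theorem}

Theorem \ref{orbit1} extends to number fields by restriction of scalars. The
earlier cases known to us concern nilpotent groups \cite{Di}, abelian groups
\cite{BBCIL}, polycyclic groups of integer matrices \cite{EO}, and
$S$-arithmetic groups \cite{GS}. In the first three, every subgroup is finitely
generated. In our setting, the unipotent part of $P$ and the stabilizer of a
vector may both be infinitely generated. Theorem \ref{orbit1} also contains
V.~Kopytov's solution of the membership problem for solvable matrix groups
\cite{Ko}. Other algorithms for linear groups of finite rank appear in
\cite{DFO}.

\subsection{Application to double cosets}

The \emph{double coset problem} for subgroups $H$ and $L$ of a finitely
generated group $G$ is to decide, given $x,y\in G$, whether $y\in HxL$.

\begin{corollary}\label{double}
Let $H$ and $L$ be arbitrary subgroups of a finitely generated $\MM$-group.
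Their double coset problem is Turing reducible to the join of their membership
problems.
\end{corollary}

\begin{corollary}\label{twisted}
Let $G$ be a finitely generated $\MM$-group with solvable word problem.
\begin{enumerate}[\rm(i)]
\item The double coset problem is solvable for any two finitely generated
subgroups of $G$.
\item Let $\alpha,\beta:F\to G$ be homomorphisms from a finitely generated
group. One can decide, given $x,y\in G$, whether $y=\alpha(f)x\beta(f)^{-1}$
for some $f\in F$.
\end{enumerate}
\end{corollary}

The algorithms in Theorems \ref{main2} and \ref{orbit2} and in the corollaries
depend on the groups involved, while those in Theorems \ref{main1} and
\ref{orbit1} are uniform. All of them use unbounded searches, and we obtain no
bounds on running time. They also rely on the finite dimension of unipotent
groups over $\Q$, so they do not address the next question.

\begin{openquestion}
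Is the conjugacy problem solvable in every finitely generated solvable linear
group over an arbitrary field?
\end{openquestion}

\section{Strategy and terminology}

\subsection{Strategy for proving Theorems \ref{main1} and \ref{main2}}

Let $\phi:\Gamma\to G$ be as in Theorem \ref{cover}. The fiber product
$$P=\{(a,b)\in\Gamma\times\Gamma\mid\phi(a)=\phi(b)\}$$
acts linearly on $n\times n$ matrices by $x\mapsto axb^{-1}$. Two elements of
$\Gamma$ lie in the same orbit exactly when their images are conjugate in $G$.
So conjugacy in the possibly nonlinear group $G$ is an orbit problem for the
linear group $P$. Fiber products have been a source of undecidability since the
work of K.~Mihailova; here they are used in the opposite direction.

Up to finite index, $P$ is an extension of a unipotent group $M$ by a finitely
generated abelian group. \textbf{Proposition \ref{reduction}} reduces each
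instance of the orbit problem for $P$ to finitely many instances for $M$.
Multiplicative relations among algebraic numbers determine which cosets of $M$
could contain a solution. A search for stabilizing elements then leaves only
finitely many of those cosets to examine.

Let $M_p$ be the $p$-adic closure of $M$. \textbf{Proposition \ref{hasse}} says
that $w\in Mv$ if and only if $w\in M_pv$ for every prime $p$. It is therefore
enough to recognize a failure at one prime. Since $M_p$ need not be compact,
this cannot be done by congruences alone. \textbf{Proposition \ref{structure}}
factors $M_p$ into a radicable part and a compact part, in the manner of
\cite{KL}. The factorization makes $M_p$ first-order definable in $\Q_p$, whose
theory is decidable. The parameters in the definition are handled in
\textbf{Propositions \ref{localfg} and \ref{localoracle}}.

A final difficulty arises in Theorem \ref{main1}: we are not handed a cover,
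and we have no evident way to certify one. We therefore try every tuple of
rational matrices. This is the McKinsey--Mal'cev argument for residually finite
groups, with quotients of matrix groups in place of finite groups.

\subsection{Notation and terminology}

\emph{Groups.} A group is \emph{radicable} if each element has a $k$th root for
every $k\ge1$. The lower central series of $N$ is written $\gamma_iN$. A matrix
group is \emph{unipotent} if all its elements are. For a unipotent matrix $x$
and a scalar $\lambda$, we put $x^\lambda=\exp(\lambda\log x)$.

Algebraic groups are identified with their points over $\Qbar$. The Zariski
closures of $M$ and $P$ are denoted $\bM$ and $\bP$, and $\bP^\circ$ is the
identity component of $\bP$. For unipotent $M\le\GL_n(\Q)$, we write $\fm$ for
the Lie algebra of $\bM$ over $\Q$, put $\fm_p=\fm\otimes\Q_p$, and write $M_p$
for the closure of $M$ in $\bM(\Q_p)$.

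\medskip
\emph{Algorithms.} To \emph{list} a set is to enumerate it recursively. The
\emph{membership problem} for a subgroup of a finitely generated group asks
whether a given word represents an element of the subgroup. A $p$-adic number
is \emph{computable} from an oracle if the oracle lets us compute rational
approximations to it of any prescribed precision. We use four known results.

\begin{enumerate}[\rm(A1)]
\item First-order sentences about the field $\Qbar$, with algebraic numbers as
parameters, are decidable (Tarski).
\item Given nonzero algebraic numbers $\alpha_1,\dots,\alpha_r$, one can
compute a basis of $\{z\in\Z^r\mid\prod\alpha_i^{z_i}=1\}$ \cite{Mas}.
\item Given finitely many matrices in $\GL_n(\Q)$, one can compute equations
for the Zariski closure of the group they generate \cite{DJK}, and hence for
its identity component.
\item The first-order theory of the field $\Q_p$ is decidable, uniformly in $p$
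\cite{AK,Co}. It has quantifier elimination when predicates for the sets of
$k$th powers are added \cite{Mac}. The subring $\Z_p$ is definable by a formula
computable from $p$.
\end{enumerate}

By (A1) and (A3), one can decide whether finitely many rational matrices
generate a virtually solvable group $P$. Indeed, by the Lie--Kolchin theorem
this holds exactly when $\bP^\circ$ is triangularizable.

\section{Preliminary results about unipotent groups}

Throughout this section, $M$ is a unipotent subgroup of $\GL_n(\Q)$, not
necessarily finitely generated, and $d=\dim\bM$. Such a group is conjugate to a
group of unitriangular matrices. It is therefore nilpotent and of finite
Pr\"ufer rank.

\subsection{Roots and coordinates}

We first collect some standard facts. Parts (i)--(iv) belong to the theory of
Mal'cev completions and isolators; see \cite[Chapter 6]{Se} and
\cite[Chapter 2]{LR}. Part (v) holds because the stabilizer of $v$ is unipotent
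and so has trivial Galois cohomology \cite[III.2.1]{Ser}.

\begin{lemma}\label{standard}
\begin{enumerate}[\rm(i)]
\item The maps $\exp$ and $\log$ are inverse polynomial isomorphisms between
$\bM$ and its Lie algebra. Each element of $\bM(\Q)$ has a positive power in
$M$, and $M$ has a finitely generated, Zariski dense subgroup.
\item If $E\le M$ is finitely generated and Zariski dense, there are
$x_1,\dots,x_d\in E$ such that
$$(\lambda_1,\dots,\lambda_d)\mapsto x_1^{\lambda_1}\cdots x_d^{\lambda_d}$$
is an isomorphism of $\Q$-varieties from affine $d$-space onto $\bM$ that takes
$\Z^d$ onto $E$.
\item For each prime $p$, the elements $x\in\bM(\Q)$ such that $x^m\in M$ for
some $m$ prime to $p$ form a subgroup.
\item The radicable subgroups of $\bM(\Q_p)$ are the exponentials of the
$\Q$-subalgebras of $\fm_p$. Any family of them generates a radicable subgroup.
\item If $v,w\in\Q^n$ and $w\in\bM v$, then $w\in\bM(\Q)v$.\qed
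\end{enumerate}
\end{lemma}

In the situation of (ii), $E_p$ is the image of $\Z_p^d$. Hence $E_p$ is compact
and open in $\bM(\Q_p)$, and $M_p$ is open as well.

The next lemma lets us clear denominators by taking powers.

\begin{lemma}\label{power}
Let $g\in\GL_n(\Q)$ normalize $M$, and let $x\in\bM(\Q)$. Then
$(xg)^m\in Mg^m$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Choose $e\ge1$ with $x^e\in M$. Let $N$ be the subgroup generated by all
$y\in\bM(\Q)$ with $y^e\in M$. It contains $M$ and $x$ and is normalized by
$g$.

The group $\gamma_iN/\gamma_{i+1}N$ is generated by the images of commutators
$[y_1,\dots,y_i]$ of such generators. Modulo $\gamma_{i+1}N$, the $e^i$th power
of this commutator equals $[y_1^e,\dots,y_i^e]\in M$. Thus
$\gamma_iN/(M\cap\gamma_iN)\gamma_{i+1}N$ is abelian of finite exponent. Having
finite rank, it is finite. It follows that $[N:M]<\infty$.

The map $yM\mapsto xgyg^{-1}M$ permutes the finite set $N/M$, so some positive
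power of it fixes the coset $M$. Its $m$th power sends $M$ to
$(xg)^mg^{-m}M$, and the lemma follows.
\end{proof}

\subsection{$p$-Adic closures}

\begin{lemma}\label{rational}
Let $x\in\bM(\Q)$, and let $m$ be the least positive integer with $x^m\in M$.
Then $x\in M_p$ if and only if $p\nmid m$. In particular, $x\in M_p$ for almost
all $p$, and $x\in M$ if $x\in M_p$ for all $p$.
\end{lemma}

\begin{proof}
The group $M_p$ is closed under taking powers with exponents in $\Z_p$. If
$p\nmid m$, then $x=(x^m)^{1/m}\in M_p$.

Conversely, suppose $x\in M_p$, and take $E$ and $x_1,\dots,x_d$ as in Lemma
\ref{standard}(ii). Since $E_p$ is open, $x=ay$ with $a\in M$ and $y\in E_p$.
As $y$ is rational, $y=x_1^{\lambda_1}\cdots x_d^{\lambda_d}$ with
$\lambda_i\in\Q\cap\Z_p$. Each factor has a power in $M$ with exponent prime to
$p$. By Lemma \ref{standard}(iii), so does $x$. That exponent is a multiple of
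$m$.
\end{proof}

Part (i) of the following proposition is the counterpart for matrix groups of
\cite[Lemma 4.6]{KL}. We give a direct proof.

\begin{proposition}\label{structure}
For a prime $p$, put
$$\fr_p=\{X\in\fm_p\mid\exp(p^{-j}X)\in M_p\text{ for all }j\ge0\}.$$
\begin{enumerate}[\rm(i)]
\item The set $\fr_p$ is a $\Q_p$-subspace of $\fm_p$, and $\exp\fr_p$ is a
normal subgroup of $M_p$ with compact quotient.
\item There are $x_1,\dots,x_d\in M$ such that
$$M_p=\{\exp(X)\,x_1^{\lambda_1}\cdots x_d^{\lambda_d}\mid
X\in\fr_p,\ \lambda_1,\dots,\lambda_d\in\Z_p\}.$$
\item Suppose $M\le\GL_n(\Z[1/D])$ for some $D\ge1$, and let $E\le M$ be
finitely generated and Zariski dense. Then $M_p=E_p$ for almost all $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{standard}(iv), $M_p$ has a largest radicable subgroup $R$,
and $\log R$ is a $\Q$-subalgebra. The closure of $\log R$ is a
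$\Q_p$-subalgebra, whose exponential is a radicable subgroup of $M_p$. Hence
$\log R$ is already a $\Q_p$-subalgebra, and $\log R\subseteq\fr_p$. If
$X\in\fr_p$, then $\exp(\Q_pX)$ is a radicable subgroup of $M_p$. Therefore
$\log R=\fr_p$. The group $R$ is normal in $M_p$, which is Zariski dense, so
$\fr_p$ is an ideal of $\fm_p$.

The logarithm identifies $\bM(\Q_p)/R$ with $\fm_p/\fr_p$. Let $B$ be the subset
corresponding to $M_p/R$. It is closed and stable under multiplication by
$\Z_p$. Suppose it is not compact, and choose $Y_j\in B$ with norms tending to
infinity. After passing to a subsequence, there are $k_j\to\infty$ such that
$p^{k_j}Y_j$ converges to some $Y\ne0$. For each $\lambda\in\Q_p$, we have
$\lambda p^{k_j}Y_j\in B$ for large $j$, so $\lambda Y\in B$. Any lift of $Y$
to $\fm_p$ then lies in $\fr_p$, which contradicts $Y\neq0$.

(ii) Let $E\le M$ be finitely generated and Zariski dense. The subgroup $RE_p$
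is open in $M_p$, so it has finite index by (i). Since $M$ is dense in $M_p$,
we can add finitely many elements of $M$ to $E$ so that $M_p=RE_p$. Now apply
Lemma \ref{standard}(ii).

(iii) The coordinates $\lambda_i$ of Lemma \ref{standard}(ii) are polynomials
over $\Q$ in the matrix entries. Suppose $p$ divides neither $D$ nor any
denominator of these polynomials. Then the elements of $M$ have coordinates in
$\Z_p$, so $M\le E_p$.
\end{proof}

\subsection{A local--global principle}

For finitely generated $M$, the next result is a familiar consequence of strong
approximation. Lemma \ref{rational} allows the same argument to run in general.

\begin{proposition}\label{hasse}
Let $v,w\in\Q^n$. Then $w\in Mv$ if and only if $w\in M_pv$ for every prime
$p$.
\end{proposition}

\begin{proof}
Suppose $w\in M_pv$ for all $p$. The variety $\{x\in\bM\mid xv=w\}$ is then
nonempty, so Lemma \ref{standard}(v) gives $a\in\bM(\Q)$ with $av=w$.

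Let $\bS$ be the stabilizer of $v$ in $\bM$, a unipotent $\Q$-group of
dimension $e$, say. Every element of $\bS(\Q)$ has a positive power in $M$, so
$M\cap\bS$ is Zariski dense in $\bS$. Choose a finitely generated subgroup
$E\le M\cap\bS$ that is Zariski dense in $\bS$.

For each $p$, the hypothesis provides $s_p\in\bS(\Q_p)$ with $as_p\in M_p$. By
Lemma \ref{rational}, we may take $s_p=1$ for almost all $p$. In the
coordinates on $\bS$ given by $E$, the coset $s_pE_p$ is a nonempty open subset
of $\Q_p^e$, equal to $\Z_p^e$ for almost all $p$. By the Chinese remainder
theorem, some point of $\Q^e$ lies in all these sets.

Thus there is an $s\in\bS(\Q)$ with $as\in as_pE_p\subseteq M_p$ for every $p$.
Lemma \ref{rational} gives $as\in M$, and $asv=w$. The converse is clear.
\end{proof}

\section{Preliminary results about $p$-adic definability}

For a unipotent group $M\le\GL_n(\Q)$, call a triple $(p,v,w)$ an
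\emph{obstruction} if $p$ is prime, $v,w\in\Q^n$, and $w\notin M_pv$. In this
section we show how to list the obstructions in two situations.

\subsection{Normal closures of finite sets}

\begin{proposition}\label{localfg}
Let $g_1,\dots,g_r\in\GL_n(\Q)$, and let $\mathcal Y$ be a finite subset of
$\langle g_1,\dots,g_r\rangle$ whose normal closure $M$ in that group is
unipotent. From these matrices one can compute $\fm$ and list the obstructions
for $M$.
\end{proposition}

\begin{proof}
The algebra $\fm$ is the smallest Lie algebra of rational matrices that
contains $\log\mathcal Y$ and is invariant under conjugation by the
$g_i^{\pm1}$. It can be computed by linear algebra. Let $d$ be its dimension.

For $X_1,\dots,X_d,Y_1,\dots,Y_d\in\fm_p$, consider the set
$$W=\Bigl\{\exp\Bigl(\sum_i\mu_iX_i\Bigr)\exp(\lambda_1Y_1)\cdots
\exp(\lambda_dY_d)\Bigm|\mu_i\in\Q_p,\ \lambda_i\in\Z_p\Bigr\}.$$
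It is the product of a closed set and a compact set, so it is closed. Given
$(p,v,w)$, form the following statement.

\begin{quote}
There exist $X_1,\dots,X_d,Y_1,\dots,Y_d\in\fm_p$ such that $W$ is a group,
$\mathcal Y\subseteq W$, $g_iWg_i^{-1}=W$ for all $i$, and $w\notin Wv$.
\end{quote}

Since $\exp$ is polynomial on $\fm_p$, this is a first-order sentence about
$\Q_p$ with rational coefficients. By (A4), we can decide it.

If the sentence is true, then $W$ contains $M$ and hence $M_p$, so
$w\notin M_pv$. Conversely, if $w\notin M_pv$, then Proposition
\ref{structure}(ii) shows that $W=M_p$ is a witness.
\end{proof}

\subsection{Groups given by an oracle}

For arbitrary $M$, the subspace $\fr_p$ may be transcendental, and we must
recover it from the oracle.

\begin{lemma}\label{basis}
Fix a unipotent group $M\le\GL_n(\Q)$ and a prime $p$. The subspace $\fr_p$ has
a basis of matrices whose entries are computable from an oracle for the set
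$M$.
\end{lemma}

\begin{proof}
Identify $\fm_p$ with $\Q_p^d$ by a basis $e_1,\dots,e_d$ of $\fm$, and let
$f=\dim\fr_p$. Reorder the basis so that the Pl\"ucker coordinate of $\fr_p$
indexed by $1,\dots,f$ has the largest absolute value. Then $\fr_p$ has a basis
$e_i+c_i$ $(1\le i\le f)$ with
$$c_i\in C:=\Z_pe_{f+1}+\dots+\Z_pe_d.$$

Fix $i$. For $j\ge0$, put $u_j(c)=\exp(p^{-j}(e_i+c))$ and
$$C_j=\{c\in C\mid u_j(c)\in M_p\}.$$
These closed sets decrease with $j$, and their intersection is $\{c_i\}$. By
compactness, their diameters tend to zero. So it suffices to compute each
$C_j$ as a finite union of residue classes.

Since $M_p$ is open, we can fix $k$ such that $M_p$ contains every element of
$\bM(\Q_p)$ in $1+p^k\Mat_n(\Z_p)$. The entries of $u_j(c)^{-1}u_j(c')-1$ are
explicit polynomials over $\Q$ in the coordinates of $c$ and $c'$, and they
vanish when $c=c'$. We can therefore compute an $l$ such that, for $c,c'\in C$
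congruent modulo $p^l$, all these entries lie in $p^k\Z_p$. Then $C_j$ is a
union of classes modulo $p^l$.

Each class contains a vector $c$ with integer coordinates, for which
$u_j(c)\in\bM(\Q)$. Using the oracle, we find the least $m\geq1$ with
$u_j(c)^m\in M$. By Lemma \ref{rational}, $c\in C_j$ if and only if $p\nmid m$.
\end{proof}

\begin{lemma}\label{parameters}
Let $c=(c_1,\dots,c_e)$ be a fixed tuple of $p$-adic numbers, computable from
some oracle. First-order sentences about $\Q_p$ with parameters $c$ are
decidable from that oracle.
\end{lemma}

\begin{proof}
By (A4), a search finds a quantifier-free equivalent of any given formula. It
thus suffices to decide, for $h\in\Z[T_1,\dots,T_e]$, whether $h(c)=0$ and
whether $h(c)$ is a $k$th power.

The polynomials over $\Q$ that vanish at $c$ form a finitely generated ideal.
We build a finite set of generators into the algorithm, and the first question
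becomes a decidable question of ideal membership.

If $h(c)\ne0$, we approximate $h(c)$ until we have a rational number $q\neq0$
with $h(c)\in q(1+pk^2\Z_p)$. By Hensel's lemma, the elements of $1+pk^2\Z_p$
are $k$th powers. So $h(c)$ is a $k$th power exactly when $q$ is, and (A4)
decides this.
\end{proof}

\begin{proposition}\label{localoracle}
Fix a unipotent group $M\le\GL_n(\Z[1/D])$. Its obstructions can be listed from
an oracle for the set $M$.
\end{proposition}

\begin{proof}
Fix $E$ as in Proposition \ref{structure}(iii). For $p$ outside a fixed finite
set, $M_p=E_p$ is the image of $\Z_p^d$ under a fixed polynomial map over $\Q$.
For these primes, (A4) decides whether $w\in M_pv$.

For each remaining prime, Proposition \ref{structure}(ii) gives a first-order
definition of $M_p$ whose only irrational parameters are the entries of a basis
of $\fr_p$. Lemmas \ref{basis} and \ref{parameters} then decide whether
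$w\in M_pv$.
\end{proof}

\section{The orbit problem}

\subsection{Reduction to the unipotent part}

Let $P$ be a subgroup of a finitely generated, virtually solvable group
$\Gamma\le\GL_n(\Q)$. Put $P_0=P\cap\bP^\circ$. This subgroup has finite index
in $P$ and is Zariski dense in the triangularizable group $\bP^\circ$. Its
unipotent elements form a normal subgroup $M$, and $P_0/M$ is abelian.

The quotient $P_0/M$ is finitely generated. To see this, choose a
triangularizable subgroup $\Gamma_0$ of finite index in $\Gamma$. Its group of
diagonal parts is finitely generated abelian and contains a copy of
$(P_0\cap\Gamma_0)/(M\cap\Gamma_0)$, which has finite index in $P_0/M$.

Choose $g_1,\dots,g_r\in P_0$ generating $P_0$ modulo $M$. For $z\in\Z^r$,
write $g^z=g_1^{z_1}\cdots g_r^{z_r}$.

The algebraic group $\bP^\circ/\bM$ is connected and commutative, so it is the
product of a torus and a vector group. Hence there is a homomorphism of
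algebraic groups
$$\psi:\bP^\circ\longrightarrow(\Qbar^{\,*})^a\times\Qbar^{\,b}$$
with kernel $\bM$. By the \emph{data} of $P$ we mean equations for $\bP^\circ$
and $\bM$, formulas for $\psi$, the matrices $g_i$, and a transversal of $P_0$
in $P$. This is a finite amount of information.

For $v,w\in\Q^n$, define
$$A(v,w)=\{z\in\Z^r\mid w\in g^z\bM v\},\qquad
B(v,w)=\{z\in\Z^r\mid w\in g^zMv\}.$$
Then $B(v,w)\subseteq A(v,w)$, and $w\in P_0v$ exactly when $B(v,w)$ is
nonempty. Since $P_0/M$ and $\bP^\circ/\bM$ are abelian, $A(v,v)$ and $B(v,v)$
are subgroups of $\Z^r$. The sets $A(v,w)$ and $B(v,w)$ are either empty or
cosets of these respective subgroups.

\begin{lemma}\label{coset}
From the data of $P$ and the vectors $v,w$, one can decide whether $A(v,w)$ is
empty, find an element of it if it is not, and find generators of $A(v,v)$.
\end{lemma}

\begin{proof}
Let $X=\{x\in\bP^\circ\mid xv=w\}$. Then $z\in A(v,w)$ if and only if
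$\psi(g^z)\in\psi(X)$. By (A1), we can decide whether $X$ is empty.

Suppose it is not. Then $\psi(X)$ is a coset of a closed subgroup of
$(\Qbar^{\,*})^a\times\Qbar^{\,b}$. By the Jordan decomposition, that subgroup
is the product of a closed subgroup of the torus and a linear subspace. So
$\psi(X)$ is defined by finitely many equations $\chi=c$ and $\ell=c'$, where
$\chi$ is a Laurent monomial in the first $a$ coordinates, $\ell$ is a linear
form in the last $b$, and all constants are algebraic. We find such a system by
running through all of them and testing each with (A1).

The map $z\mapsto\psi(g^z)$ is a homomorphism. Substituting it into the system
gives equations of the forms
$$\prod_i\alpha_i^{z_i}=c\qquad\text{and}\qquad\sum_i\beta_iz_i=c'$$
with algebraic coefficients. For an equation of the first kind, apply (A2) to
$\alpha_1,\dots,\alpha_r,c$ and require the exponent of $c$ to be $-1$. For one
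of the second kind, expand in a basis of a number field. What remains is a
system of linear equations over $\Z$, which we can solve. Taking $w=v$ yields
generators of $A(v,v)$.
\end{proof}

\begin{lemma}\label{index}
The subgroup $B(v,v)$ has finite index in $A(v,v)$.
\end{lemma}

\begin{proof}
Let $z\in A(v,v)$. Since $g^z$ normalizes $\bM$, Lemma \ref{standard}(v) gives
$x\in\bM(\Q)$ with $xg^zv=v$. By Lemma \ref{power}, some positive power
$(xg^z)^m$ lies in $M(g^z)^m=g^{mz}M$. This power fixes $v$, so
$mz\in B(v,v)$. As $A(v,v)$ is finitely generated abelian, the index is finite.
\end{proof}

\begin{proposition}\label{reduction}
There is an algorithm that solves the orbit problem for $P$ when it is supplied
with the data of $P$, a listing of $M$, and a listing of the obstructions for
$M$.
\end{proposition}

\begin{proof}
First, we can solve the orbit problem for $M$. Given $v$ and $w$, we look
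simultaneously for an $x\in M$ with $xv=w$ and for an obstruction $(p,v,w)$. By
Proposition \ref{hasse}, exactly one search succeeds.

Using the transversal, we need only decide whether $w\in P_0v$. Apply Lemma
\ref{coset}. If $A(v,w)$ is empty, the answer is no. Otherwise we obtain
$z_0\in A(v,w)$ and generators $z^{(1)},\dots,z^{(s)}$ of $A(v,v)$.

For any given $z$, we can decide whether $z\in B(v,w)$, since this means
$(g^z)^{-1}w\in Mv$. The same holds for $B(v,v)$. By Lemma \ref{index}, we can
therefore find an $m\ge1$ with $mz^{(i)}\in B(v,v)$ for all $i$. If $B(v,w)$ is
nonempty, it is a coset of $B(v,v)$ inside $A(v,w)$. It then contains one of
the finitely many vectors
$$z_0+m_1z^{(1)}+\dots+m_sz^{(s)},\qquad 0\le m_i<m.$$
We test each of them.
\end{proof}

\subsection{Theorems \ref{orbit1} and \ref{orbit2}}

\begin{proof}[Proof of Theorem \ref{orbit1}]
We compute the inputs required by Proposition \ref{reduction}.

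By (A3), we obtain $\bP^\circ$. Membership in $P_0$ is then decidable for
elements of $P$, so we can find a transversal of $P_0$ and Schreier generators
$g_1,\dots,g_r$ of $P_0$.

Using (A1), find a basis over $\Qbar$ in which $\bP^\circ$ is triangular. By
(A2), compute a basis of the lattice of all $z\in\Z^r$ for which $g^z$ has
trivial diagonal. Let $\mathcal Y$ consist of the commutators $[g_i,g_j]$ and
the elements $g^z$ for $z$ in this basis. The normal closure of $\mathcal Y$ in
$P_0$ is $M$, so we can list $M$. Proposition \ref{localfg} gives $\bM$ and a
listing of the obstructions.

It remains to find $\psi$. We run through all tuples of polynomials over
$\Qbar$ in the matrix entries and the inverse of the determinant. For each
tuple, and each choice of $a$ and $b$, we test by (A1) whether it defines a
homomorphism $\bP^\circ\to(\Qbar^{\,*})^a\times\Qbar^{\,b}$ with kernel $\bM$.
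Such a tuple exists, so the search ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit2}]
We build the data of $P$ into the algorithm. The group $\Gamma$ acts faithfully
on $\Mat_n(\Q)$ by left multiplication, and the orbit of the identity matrix is
$\Gamma$. So Theorem \ref{orbit1} decides whether a rational matrix lies in
$\Gamma$. If it does, we find a word representing it and ask the oracle whether
it lies in $P$.

Since $M=P\cap\bM$, we can now decide membership in $M$, and hence list $M$. As
$\Gamma$ is finitely generated, $M\le\GL_n(\Z[1/D])$ for some $D$. Proposition
\ref{localoracle} lists the obstructions, and Proposition \ref{reduction}
completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2} and the corollaries}

\subsection{Conjugacy}

For $\Gamma\le\GL_n(\Q)$, let $\Gamma^{k+1}$ act linearly on $\Mat_n(\Q)^k$ by
\begin{equation}\label{action}
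(a,b_1,\dots,b_k)\cdot(x_1,\dots,x_k)=(ax_1b_1^{-1},\dots,ax_kb_k^{-1}).
\end{equation}
Adding a copy of $\Q^n$ for each factor makes this representation faithful.
Theorems \ref{orbit1} and \ref{orbit2} therefore apply to it whenever $\Gamma$
is finitely generated and virtually solvable.

For $K\unlhd\Gamma$, put
$$P_K=\{(a,b_1,\dots,b_k)\in\Gamma^{k+1}\mid b_i\in aK\text{ for all }i\}.$$

\begin{lemma}\label{fiber}
Two elements of $\Gamma^k$ lie in the same $P_K$-orbit if and only if their
images are conjugate $k$-tuples in $\Gamma/K$. If $\Gamma$ is generated by a
finite set and $K$ is the normal closure of a finite set, one can write down
finitely many generators of $P_K$ from these sets.
\end{lemma}

\begin{proof}
If $y_i=ax_ib_i^{-1}$ with $b_i\in aK$, then $aK$ conjugates the image of $x_i$
to that of $y_i$. Conversely, if $aK$ does so for every $i$, then
$b_i:=y_i^{-1}ax_i$ lies in $aK$.

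For the second claim, take the diagonal tuples $(\gamma,\dots,\gamma)$, where
$\gamma$ runs through the generators of $\Gamma$. Add the tuples having a
normal generator of $K$ in one of the last $k$ positions and $1$ elsewhere. The
group they generate contains the diagonal copy of $\Gamma$ and $1\times K^k$,
so it is $P_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G=\langle s_1,\dots,s_m\mid\rho_1,\dots,\rho_t\rangle$, and let $(x_i)$
and $(y_i)$ be the given tuples of words. We run two processes in parallel.

The first lists all words $g$ and all consequences of the relators. It answers
yes if it finds a $g$ for which every $gx_ig^{-1}y_i^{-1}$ is a consequence.
This happens exactly when the tuples are conjugate.

The second runs through all $n$ and all tuples
$\gamma=(\gamma_1,\dots,\gamma_m)$ in $\GL_n(\Q)$ that generate a virtually
solvable group $\Gamma$. Let $K$ be the normal closure in $\Gamma$ of the
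matrices $\rho_j(\gamma)$. Then $s_i\mapsto\gamma_iK$ defines an epimorphism
$G\to\Gamma/K$. By Lemma \ref{fiber} and Theorem \ref{orbit1}, we can decide
whether the images of the two tuples are conjugate in $\Gamma/K$. If they are
not, the process answers no, and this answer is correct.

Suppose the tuples are not conjugate in $G$. Unless it has already stopped, the
second process eventually reaches the matrices supplied by Theorem \ref{cover}.
For these matrices, $\phi$ kills $K$ and induces an inverse to the map
$G\to\Gamma/K$. So $\Gamma/K\cong G$, and the process answers no.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\phi:\Gamma\to G$ from Theorem \ref{cover}, and let $K=\ker\phi$. The
membership problem for $P_K$ in $\Gamma^{k+1}$ reduces to the word problem for
$G$. By Theorem \ref{orbit2}, so does the orbit problem for $P_K$. Lemma
\ref{fiber} then reduces conjugacy of $k$-tuples to the word problem.
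Conversely, $x=1$ if and only if $(x,1,\dots,1)$ is conjugate to
$(1,\dots,1)$.
\end{proof}

\subsection{Double cosets}

\begin{proof}[Proof of Corollary \ref{double}]
Take a cover $\phi:\Gamma\to G$ of the ambient group, and let
$P=\phi^{-1}(H)\times\phi^{-1}(L)$ act by \eqref{action} with $k=1$. For
$x,y\in\Gamma$, we have $\phi(y)\in H\phi(x)L$ exactly when $y\in P\cdot x$.
Membership in $P$ reduces to membership in $H$ and $L$. Now apply Theorem
\ref{orbit2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twisted}]
(i) By Corollary \ref{double}, it suffices to solve the membership problem for
a finitely generated subgroup $H\le G$. Take a cover $\phi:\Gamma\to G$ with
kernel $K$, and a finitely generated $H_1\le\Gamma$ with $\phi(H_1)=H$.
Membership in $H_1$ is decidable by Theorem \ref{orbit1}, and membership in $K$
is the word problem for $G$. Theorem \ref{orbit2}, applied to $H_1\times K$,
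decides membership in the orbit of the identity matrix. This orbit is
$H_1K=\phi^{-1}(H)$.

(ii) In $G\times G$, let $H=\{(\alpha(f),\beta(f))\mid f\in F\}$, and let $L$
be the diagonal. Both are finitely generated. The stated equation has a
solution exactly when $(y,1)\in H(x,1)L$, so (i) applies.
\end{proof}

\section{Examples}

Our first example shows that the $p$-adic parameters of \S4.2 do occur. It is
built from the group of P.~Hall described in \cite[Example 1.4]{KL}.

\begin{example}\label{ex1}
Let $H$ be the group of upper triangular $3\times3$ matrices over $\Z[1/p]$
with diagonal $(1,p^j,1)$, where $j\in\Z$. It is finitely generated, and its
center is a copy of $\Z[1/p]$. For $\lambda\in\Z_p$, define a central subgroup
of $H\times H$ by
$$K_\lambda=\{(a,b)\in\Z[1/p]^2\mid b-\lambda a\in\Z_p\},$$
and put $G_\lambda=(H\times H)/K_\lambda$. This is a finitely generated
$\MM_\infty$-group. For the unipotent group $K_\lambda$, the subspace $\fr_p$
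is the line of slope $\lambda$.

Deciding membership in $K_\lambda$ is equivalent to computing the digits of
$\lambda$. By Theorem \ref{main2}, the word and conjugacy problems for
$G_\lambda$ both have the Turing degree of $\lambda$. Every degree arises in
this way. If $\lambda$ is computable and transcendental, the conjugacy problem
is solvable although $\fr_p$ has no basis of algebraic vectors.
\end{example}

The second example shows that Theorem \ref{main2} can fail as soon as a section
$(\Z/p)\wr\Z$ is present. The central extension used is again of Hall's type;
compare \cite[Construction 7.3]{KL}.

\begin{example}\label{ex2}
Let $p$ be an odd prime and $V=\mathbb F_p[t,t^{-1}]$. Let $C$ be the
$\mathbb F_p$-space with basis $c_1,c_2,\dots$, and put $c_0=0$ and
$c_{-n}=-c_n$. Define a $t$-invariant alternating map $\omega:V\times V\to C$
by $\omega(t^i,t^j)=c_{j-i}$. The set
$$D=\{2^k(2s+1)\mid\text{the $k$th Turing machine halts after exactly $s$
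steps}\}$$
is recursive. Let $C_D$ be the span of the $c_n$ with $n\in D$, and let $N$ be
the set $V\times(C/C_D)$ with multiplication
$$(f,c)(f',c')=(f+f',\,c+c'+\omega(f,f')).$$

Put $G=N\rtimes\langle t\rangle$, where $t$ acts by multiplication on $V$ and
trivially on $C/C_D$. This group is generated by $t$ and $(1,0)$. It is a
central extension of $(\Z/p)\wr\Z$ and has Hirsch length one. Its word problem
is solvable because $D$ is recursive.
\end{example}

\begin{proposition}
The group $G$ of Example \ref{ex2} has unsolvable conjugacy problem.
\end{proposition}

\begin{proof}
Fix $k$, and put $m=2^{k+2}$ and $f=t^m-1$. Since $t^jf\ne f$ for $j\ne0$, an
element conjugating $(f,0)$ to $(f,c_{2^k})$ must lie in $N$. Such an element
exists if and only if
\begin{equation}\label{halt}
c_{2^k}\in\omega(f,V)+C_D.
\end{equation}
Here $\omega(f,V)$ is spanned by the differences $c_{j-m}-c_j$ for $j\in\Z$.

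An integer is congruent to $\pm2^k$ modulo $m$ exactly when it is an odd
multiple of $2^k$. If the $k$th machine halts, then $D$ contains such an
integer $n$. In that case $c_n\equiv\pm c_{2^k}$ modulo $\omega(f,V)$, and
\eqref{halt} holds.

If the machine does not halt, consider the linear form on $C$ that sends $c_n$
to $\pm1$ when $n\equiv\pm2^k\pmod m$, and to $0$ otherwise. It vanishes on
$\omega(f,V)+C_D$ but not on $c_{2^k}$, so \eqref{halt} fails. A solution of
the conjugacy problem would thus decide the halting problem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~Ax and S.~Kochen, Diophantine problems over local fields II,
\emph{Amer. J. Math.} \textbf{87} (1965), 631--648.

\bibitem{BBCIL} L.~Babai, R.~Beals, J.-Y.~Cai, G.~Ivanyos and E.~M.~Luks,
Multiplicative equations over commuting matrices, \emph{Proc. 7th ACM--SIAM
Symposium on Discrete Algorithms} (1996), 498--507.

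\bibitem{CR} F.~B.~Cannonito and D.~J.~S.~Robinson, The word problem for
finitely generated soluble groups of finite rank, \emph{Bull. London Math.
Soc.} \textbf{16} (1984), 43--46.

\bibitem{Co} P.~J.~Cohen, Decision procedures for real and $p$-adic fields,
\emph{Comm. Pure Appl. Math.} \textbf{22} (1969), 131--151.

\bibitem{DJK} H.~Derksen, E.~Jeandel and P.~Koiran, Quantum automata and
algebraic groups, \emph{J. Symbolic Comput.} \textbf{39} (2005), 357--371.

\bibitem{DFO} A.~S.~Detinko, D.~L.~Flannery and E.~A.~O'Brien, Algorithms for
linear groups of finite rank, \emph{J. Algebra} \textbf{393} (2013), 187--196.

\bibitem{Di} J.~D.~Dixon, The orbit-stabilizer problem for linear groups,
\emph{Canad. J. Math.} \textbf{37} (1985), 238--259.

\bibitem{EO} B.~Eick and G.~Ostheimer, On the orbit-stabilizer problem for
integral matrix actions of polycyclic groups, \emph{Math. Comp.} \textbf{72}
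(2003), 1511--1529.

\bibitem{Fo} E.~Formanek, Conjugate separability in polycyclic groups,
\emph{J. Algebra} \textbf{42} (1976), 1--10.

\bibitem{GS} F.~Grunewald and D.~Segal, Decision problems concerning
$S$-arithmetic groups, \emph{J. Symbolic Logic} \textbf{50} (1985), 743--772.

\bibitem{Kh} O.~G.~Kharlampovich, A finitely presented solvable group with
unsolvable word problem, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{45}
(1981), 852--873.

\bibitem{Ko} V.~M.~Kopytov, The solvability of the occurrence problem in
finitely generated solvable matrix groups over an algebraic number field,
\emph{Algebra i Logika} \textbf{7} (1968), no.~6, 53--63.

\bibitem{Kr} P.~H.~Kropholler, On finitely generated soluble groups with no
large wreath product sections, \emph{Proc. London Math. Soc.} \textbf{49}
(1984), 155--169.

\bibitem{KL} P.~H.~Kropholler and K.~Lorensen, Virtually torsion-free covers of
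minimax groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{53} (2020),
125--171.

\bibitem{LR} J.~C.~Lennox and D.~J.~S.~Robinson, \emph{The Theory of Infinite
Soluble Groups}, Oxford University Press, 2004.

\bibitem{Mac} A.~Macintyre, On definable subsets of $p$-adic fields,
\emph{J. Symbolic Logic} \textbf{41} (1976), 605--610.

\bibitem{Mas} D.~W.~Masser, Linear relations on algebraic groups, in
\emph{New Advances in Transcendence Theory}, Cambridge University Press, 1988,
248--262.

\bibitem{No} G.~A.~Noskov, On conjugacy in finitely generated metabelian
groups, \emph{Mat. Zametki} \textbf{31} (1982), 495--507.

\bibitem{Re} V.~N.~Remeslennikov, Conjugacy in polycyclic groups,
\emph{Algebra i Logika} \textbf{8} (1969), 712--725.

\bibitem{Se} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press,
1983.

\bibitem{Ser} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

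\end{thebibliography}

\end{document}
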